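\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=0.8in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Per}{{\rm Per}}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\DD}{\mathcal D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Convex Wulff shapes for anisotropic fractional perimeters]{Convex Wulff shapes \\ for anisotropic fractional perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isoperimetric problem for the fractional perimeter defined by an arbitrary norm. For every order $s\in(0,1)$ we find a strictly convex body with constant anisotropic fractional mean curvature. If $s$ exceeds a threshold depending only on the dimension, or if the norm is nearly Euclidean, this body is the only isoperimetric set up to homotheties, and it is quantitatively stable. The proofs combine estimates on the radii and the curvature of convex sets with a calibration by dilations.
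\end{abstract}

\maketitle

\section{Introduction}

Let $\|\cdot\|$ be a norm on $\R^n$, with $n\ge2$, and let $s\in(0,1)$. We are interested in the sets $E\subset\R^n$ which minimize, at fixed volume, the anisotropic fractional perimeter
$$
\Per_s(E):=(1-s)\int_E\int_{E^c}\frac{dx\,dy}{\|x-y\|^{n+s}}.
$$
We call them {\em isoperimetric sets}. By scaling, they are the minimizers of the ratio
\begin{equation}\label{ratio}
\Per_s(E)\,\big/\,|E|^{1-s/n},\qquad 0<|E|<+\infty .
\end{equation}
The corresponding Euler--Lagrange equation prescribes a constant value on $\partial E$ for the {\em anisotropic fractional mean curvature}
\begin{equation}\label{defH}
H_E(x):=(1-s)\lim_{\ep\to0^+}\int_{|y-x|>\ep}\frac{\chi_{E^c}(y)-\chi_E(y)}{\|x-y\|^{n+s}}\,dy ,
\end{equation}
where $|\cdot|$ is the Euclidean norm.

In the Euclidean case, the study of the sets minimizing these functionals goes back to Caffarelli, Roquejoffre and Savin \cite{CRS}, and the isoperimetric problem is well understood. Balls are the only isoperimetric sets \cite{FS}, they are quantitatively stable \cite{F2M3}, and they are the only regular bounded sets with constant curvature \cite{CFSW,CFMN}. All these results use rearrangements or moving planes, and hence the reflection symmetries of the kernel.

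For the {\em classical} anisotropic perimeter $\int_{\partial^*E}\phi(\nu)\,d\HH^{n-1}$ no symmetry is needed. By Wulff's theorem \cite{Taylor,FM}, the isoperimetric sets are the homothetic copies of the convex body with support function $\phi$, and a quadratic stability estimate was proved in \cite{FMP}. Here the optimal shape is known in advance, and it enters the proofs through Minkowski addition or mass transportation.

In the fractional anisotropic setting there is neither a symmetry nor an explicit candidate. The problem of determining the isoperimetric sets was raised by Ludwig \cite{Ludwig}. She showed that their limits as $s\to1$ are homothetic to the moment body of the unit ball of the norm, so that the unit ball itself is in general not optimal. Kreuml \cite{Kreuml} proved that they are star bodies when the unit ball is strictly convex and unconditional. Chambolle, Novaga and Ruffini \cite{CNR} proved that the related curvature flows preserve convexity. As far as we know, convexity or uniqueness of the isoperimetric sets has not been established, for any $s$, for a single norm whose unit ball is not an ellipsoid.

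Our purpose is to {\em prove convexity and uniqueness for every norm when $s$ is close to $1$}, and for every given $s$ when the norm is close to a Euclidean one. We take the starting idea from the work of Cinti, Sinestrari and Valdinoci \cite{CSV} on the volume preserving flow in the Euclidean case, later continued in \cite{JL}. They stay in the class of convex sets, where a bound on \eqref{ratio} controls the inner and outer radii and where the curvature is the integral of a function of one sign. They then lower the ratio until the curvature becomes constant. This scheme needs no symmetry, except when the limit is identified by the Alexandrov theorem. We carry it out by direct minimization instead of a flow, and obtain the following result, which has no restriction on $s$ or on the norm.

\begin{thm}\label{main}
Let $s\in(0,1)$ and let $\|\cdot\|$ be a norm on $\R^n$. Then the ratio \eqref{ratio} has a minimizer in the class of convex bodies. Any such minimizer $W$ is strictly convex, has $C^1$ boundary, and satisfies
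\begin{equation}\label{lambda}
H_W(x)=\ld:=\Big(1-\frac sn\Big)\frac{\Per_s(W)}{|W|}\qquad\mbox{for all }x\in\partial W .
\end{equation}
\end{thm}

Thus the convexity constraint leaves no trace in the Euler--Lagrange equation. The reason is that $H_W$ extends to a convex function on the whole of $W$, so that the region where it is too large can be reached by cutting off a cap (Proposition \ref{upper}).

The body $W$ supplies the missing candidate. Its dilations foliate the space by hypersurfaces of constant curvature, and this gives an exact formula for the perimeter of an arbitrary set (Proposition \ref{calib}). We use this formula in place of the Alexandrov theorem. To state the outcome, let $d_{BM}$ be the least $d\ge1$ such that $|z|\le\|Tz\|\le d|z|$ for some linear map $T$ and all $z$.

\begin{thm}\label{wulff}
Given $n\ge2$ and $s_1\in(0,1)$, there exist $\ep_0,c_0>0$ with the following property. Let $s\in[s_1,1)$ and let $\|\cdot\|$ be a norm on $\R^n$ such that
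$$
\mbox{either}\qquad s\ge1-\ep_0\qquad\mbox{or}\qquad d_{BM}\le1+\ep_0 .
$$
If $W$ is as in Theorem \ref{main}, then every measurable set $E$ with $|E|=|W|$ satisfies
\begin{equation}\label{quant}
\Per_s(E)\ge\Per_s(W)\left(1+c_0\inf_{x\in\R^n}\frac{|E\Delta(x+W)|^2}{|W|^2}\right).
\end{equation}
In particular, up to null sets, the isoperimetric sets are exactly the homothetic copies of $W$. They are strictly convex and centrally symmetric.
\end{thm}

Taking $s_1=1/2$, we get a threshold for $s$ which depends only on $n$. No smoothness of the norm is required, and we use no regularity theory for isoperimetric sets, since $W$ is compared directly with all measurable competitors. The constant $c_0$ does not degenerate as $s\to1$, so that \eqref{quant} is an anisotropic version of the main result of \cite{F2M3} and a fractional version of the one of \cite{FMP}.

We stress that Theorem \ref{wulff} does not settle Ludwig's problem in full. If $s$ is far from $1$ and the norm is far from Euclidean, we do not know whether $W$ is optimal among nonconvex sets. Also, $\ep_0$ and $c_0$ are obtained by compactness and are not explicit.

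Several of our tools are borrowed. The representation of $\Per_s$ by chords is used in \cite{Ludwig,LXYZ}. Calibrations of nonlocal perimeters by foliations appear in \cite{Cabre,Pagliari}, and our formula is also close to the Hardy inequalities with remainder in \cite{FS}. The estimates which are uniform as $s\to1$ follow ideas of \cite{BBM,Ponce,ADM}. The reduction of a global inequality to a spectral gap is modelled on \cite{Fuglede,F2M3}, with the difference that here neither the reference body is explicit nor the competitors are graphs.

The remaining sections are arranged in this way:
\begin{itemize}
\item Section \ref{S2} collects some formulas for convex bodies and the known facts on the two limit problems;
\item in Section \ref{S3} we bound the radii of convex sets, and we show that almost optimal sets can be trapped between two close convex bodies;
\item Section \ref{S4} contains the curvature bound, the calibration formula and the proof of Theorem \ref{main};
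\item in Section \ref{S5} we estimate the remainder in the calibration formula;
\item Section \ref{S6} concludes the proof of Theorem \ref{wulff}.
\end{itemize}

\section{Preliminaries}\label{S2}

A linear change of variables multiplies $\Per_s$ by a constant, if the norm is changed accordingly. By John's theorem we may therefore assume that
\begin{equation}\label{john}
|z|\le\|z\|\le\sqrt n\,|z| .
\end{equation}
These norms form a compact family with respect to locally uniform convergence. We fix $s_1\in(0,1)$ and take $s\in[s_1,1)$. The positive constants $c,C$ may depend on $n$, $s_1$ and on objects which are kept fixed, but not on $s$, unless we say so. We write
$$
K(z):=(1-s)\|z\|^{-n-s},\qquad L(A,B):=\int_A\int_BK(x-y)\,dx\,dy,\qquad P(E):=\Per_s(E).
$$
We have $\int_{|z|>r}K\le C(1-s)r^{-s}$ and, for measurable sets $D\subset E$,
\begin{equation}\label{split}
P(E\setminus D)+P(D)=P(E)+2L(D,E\setminus D).
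\end{equation}

Let $\Omega$ be a convex body, that is, a compact convex set with nonempty interior. For $x\in\R^n$ and $\theta\in\Sp$, let $\ell_\Omega(x,\theta)$ be the length of the chord $\Omega\cap(x+\R\theta)$. Using polar coordinates for $y-x$ and integrating in $x$ along each chord, we find
\begin{equation}\label{chord}
P(\Omega)=\frac1s\int_{\Sp}\|\theta\|^{-n-s}\int_{\theta^\perp}\ell_\Omega(y,\theta)^{1-s}\,dy\,d\theta
=\frac1s\int_\Omega\int_{\Sp}\|\theta\|^{-n-s}\ell_\Omega(x,\theta)^{-s}\,d\theta\,dx .
\end{equation}
In particular $c\le P(B_1)\le C$. By \eqref{john} and the Euclidean fractional isoperimetric inequality \cite{FS}, it follows that
\begin{equation}\label{isop}
P(E)\ge c\,|E|^{1-s/n}\qquad\mbox{whenever }|E|<+\infty .
\end{equation}
We now set, for {\em all} $x\in\Omega$,
\begin{equation}\label{Hchord}
H_\Omega(x):=\frac{1-s}s\int_{\Sp}\|\theta\|^{-n-s}\ell_\Omega(x,\theta)^{-s}\,d\theta\in(0,+\infty].
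\end{equation}
Part (ii) of the next lemma shows that this agrees with \eqref{defH} on $\partial\Omega$.

\begin{lem}\label{basic}
Let $\Omega$ be a convex body. \\
{\bf (i)} The function $H_\Omega$ is convex and lower semicontinuous on $\Omega$. \\
{\bf (ii)} Let $x\in\partial\Omega$, and let $\Pi\supset\Omega$ be a closed half-space with $x\in\partial\Pi$. Then
$$
H^\ep_\Omega(x):=\int_{|y-x|>\ep}(\chi_{\Omega^c}-\chi_\Omega)(y)\,K(x-y)\,dy=2\int_{(\Pi\setminus\Omega)\setminus B_\ep(x)}K(x-y)\,dy ,
$$
and this quantity increases to $H_\Omega(x)$ as $\ep$ decreases to $0$. \\
{\bf (iii)} If $\Omega'\subset\Omega$ is a convex body, then $P(\Omega)-P(\Omega')\ge\int_{\Omega\setminus\Omega'}H_\Omega\,dx$.
\end{lem}

\begin{proof}
The function $\ell_\Omega(\cdot,\theta)$ is concave and upper semicontinuous on $\Omega$, and $t\mapsto t^{-s}$ is convex and decreasing. Together with Fatou's lemma, this gives (i).

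Since $K$ is even, the contributions of $\Pi$ and $\Pi^c$ outside $B_\ep(x)$ are equal, which gives the identity in (ii). If $\theta$ points into $\Pi$, the ray from $x$ with direction $\theta$ leaves $\Omega$ at distance $\ell_\Omega(x,\theta)$. Hence the limit equals \eqref{Hchord}, by polar coordinates.

For (iii), apply the inequality $\ell^{1-s}-(\ell')^{1-s}\ge(1-s)\ell^{-s}(\ell-\ell')$ on each line in \eqref{chord}.
\end{proof}

Next we describe the two limit problems. A {\em limit pair} $(\sigma,\|\cdot\|)$ is of one of the following types.

\smallskip
{\bf (A)} $\sigma=1$ and $\|\cdot\|$ is any norm satisfying \eqref{john}. We set
$$
\phi(\xi):=\frac12\int_{\Sp}\|\theta\|^{-n-1}|\xi\cdot\theta|\,d\theta=\frac{n+1}2\int_{\|z\|\le1}|\xi\cdot z|\,dz,\qquad \Per_1(E):=\int_{\partial^*E}\phi(\nu)\,d\HH^{n-1},
$$
and we let $Z$ be the convex body with support function $\phi$, that is, the moment body. Differentiating twice, we see that $\phi\in C^2(\R^n\setminus\{0\})$ and
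\begin{equation}\label{hess}
D^2\phi(\nu)[\xi,\xi]=\int_{\Sp\cap\nu^\perp}\|\theta\|^{-n-1}(\theta\cdot\xi)^2\,d\HH^{n-2}(\theta)\qquad\mbox{for }|\nu|=1 .
\end{equation}
Thus $\partial Z$ is of class $C^2$ with positive curvatures, and $D^2\phi(\nu)$ is the inverse of its second fundamental form.

\smallskip
{\bf (B)} $\sigma\in[s_1,1)$ and $\|\cdot\|=|\cdot|$. We let $Z$ be the closed unit ball.

\smallskip
In both cases we put $\Sigma:=\partial Z$, we denote by $u(p):=p\cdot\nu(p)$ the support function on $\Sigma$, and we set $d\mu:=u\,d\HH^{n-1}$ and $\ld_\infty:=(1-\sigma/n)\Per_\sigma(Z)/|Z|$. For $v\in L^2(\Sigma)$ we define
$$
\DD(v):=\int_\Sigma u^2D^2\phi(\nu)[\nabla v,\nabla v]\,d\HH^{n-1}\ \mbox{ in case (A)},\quad
\DD(v):=(1-\sigma)\iint_{\Sigma\times\Sigma}\frac{(v(p)-v(p'))^2}{|p-p'|^{n+\sigma}}\,d\mu\,d\mu\ \mbox{ in case (B)}.
$$
In case (A) it is understood that $\DD(v)=+\infty$ if $v\notin H^1(\Sigma)$. The following facts are known.

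\begin{thm}\label{known}
Consider a limit pair. \\
{\bf (i)} Up to null sets, the translates of $Z$ are the only minimizers of $\Per_\sigma$ among sets of volume $|Z|$. \\
{\bf (ii)} If $v\in L^2(\Sigma)$ and $\int_\Sigma v\,d\mu=0$, then $\DD(v)\ge\sigma\ld_\infty\int_\Sigma v^2d\mu$. Equality holds only if $v=b\cdot\nu/u$ for some $b\in\R^n$.
\end{thm}

Part (i) is Wulff's theorem \cite{Taylor,FM} in case (A), and is proved in \cite{FS} in case (B). In case (A) we have $\Per_1(Z)=n|Z|$, hence $\ld_\infty=n-1$, and part (ii) is Hilbert's spectral form of the Brunn--Minkowski inequality, see \cite[Section 5]{KM}. In case (B), the form $\DD$ is diagonal on spherical harmonics. Its eigenvalues increase strictly with the degree, and the one of degree $1$ is $\sigma\ld_\infty$, see \cite[Section 2]{F2M3}.

We conclude with the estimate which makes our constants uniform as $s\to1$.

\begin{lem}\label{doubling}
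Let $\Gamma$ be $\R^n$ or an open half-space bounded by a hyperplane through $0$. Let $\omega:\Gamma\to[0,+\infty]$ be measurable, with $\omega(2z)\le2\omega(z)$. Then, for all $r>0$,
$$
\int_{\Gamma\cap B_r}\omega(z)\,dz\le2r^{n+s}(1-s)\int_\Gamma\frac{\omega(z)}{|z|^{n+s}}\,dz .
$$
\end{lem}

\begin{proof}
Let $I$ be the last integral, and let $I(r)$ be its part over $B_r\setminus B_{r/2}$. A change of variables gives $I(r/2)\ge2^{s-1}I(r)$. Summing the geometric series, we get $I(r)\le(1-2^{s-1})I\le(1-s)I$ for every $r$. The left-hand side is at most $\sum_{j\ge0}(2^{-j}r)^{n+s}I(2^{-j}r)$, and the claim follows.
\end{proof}

\section{Bounds on the radii of almost optimal sets}\label{S3}

We begin with the analogue of \cite[Proposition 3.1]{CSV}.

\begin{prop}\label{radii}
Let $\Omega$ be a convex body with $|\Omega|=1$ and $P(\Omega)\le A$. Then $\Omega$ contains a ball of radius $1/R$ and has diameter at most $R$, where $R$ only depends on $n,s_1,A$.
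\end{prop}

\begin{proof}
Let $w$ be the least width of $\Omega$, attained in the direction $e$. If $|\theta\cdot e|\ge1/2$, then $\ell_\Omega(\cdot,\theta)\le2w$. Hence \eqref{chord} gives $A\ge cw^{-s}$, which bounds $w$ from below. The inner radius $r$ is at least $w/(n+1)$, by Steinhagen's inequality. Finally, the convex hull of an inscribed ball and of a farthest point of $\Omega$ has volume at least $c\,r^{n-1}{\rm diam}(\Omega)$.
\end{proof}

By Blaschke's selection theorem and Fatou's lemma, we deduce the following.

\begin{cor}\label{exist}
The ratio \eqref{ratio} has a minimizer among convex bodies.
\end{cor}

For general sets we argue by compactness. We call {\em approximating sequence} a sequence of orders $s_k\in[s_1,1)$ and of norms $\|\cdot\|_k$ satisfying \eqref{john} which converges to a limit pair. We denote by $K_k,L_k,P_k$ the corresponding objects. By \eqref{chord}, dominated convergence and, in case (A), Cauchy's projection formula,
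\begin{equation}\label{limZ}
P_k(Z)\to\Per_\sigma(Z).
\end{equation}

\begin{lem}\label{compact}
Consider an approximating sequence, and sets $E_k$ such that $|E_k|=|Z|$ and $\limsup_kP_k(E_k)\le\Per_\sigma(Z)$. Then, up to a subsequence and to translations, $|E_k\Delta Z|\to0$.
\end{lem}

\begin{proof}
Let $\gamma_k$ be the infimum of \eqref{ratio} for $P_k$ over all sets, and let $\kappa:=1-\sigma/n$. By \eqref{isop} and \eqref{limZ} we may assume that $\gamma_k\to\gamma$, with $0<\gamma|Z|^\kappa\le\Per_\sigma(Z)$. Let $G_k$ be any sequence such that $|G_k|=|Z|$ and $P_k(G_k)\to\gamma|Z|^\kappa$.

Let $w_{k,r}(x)$ be the average of $\chi_{G_k}$ on $B_r(x)$. Lemma \ref{doubling}, applied to $\omega(z)=|G_k\Delta(G_k+z)|$, gives $\|\chi_{G_k}-w_{k,r}\|_{L^1}\le Cr^{s_k}$. For a small fixed $r$, this forces $w_{k,r}\ge1/2$ at some point, which we translate to the origin. Since the functions $w_{k,r}$ are equi-Lipschitz for each $r$, the same estimate shows that a subsequence of $G_k$ converges in $L^1_{loc}$ to a set $G$, and $m:=|G|>0$.

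For $R>0$ we have
$$
\frac1R\int_R^{2R}L_k(G_k\cap B_r,B_r^c)\,dr\le\frac CR\int_{G_k\cap B_{2R}}\int_{|x|}^{2R}\frac{1-s_k}{(r-|x|)^{s_k}}\,dr\,dx\le CR^{-s_k}.
$$
Hence, by \eqref{split}, there is $r_k\in(R,2R)$ such that
$$
P_k(G_k)\ge\gamma_k\big(|G_k\cap B_{r_k}|^{1-s_k/n}+|G_k\setminus B_{r_k}|^{1-s_k/n}\big)-CR^{-s_k}.
$$
Letting $k\to\infty$ and then $R\to\infty$, we get $|Z|^\kappa\ge m^\kappa+(|Z|-m)^\kappa$. Thus $m=|Z|$ and $|G_k\Delta G|\to0$.

We claim that $\Per_\sigma(G)\le\lim_kP_k(G_k)$. In case (B) this is Fatou's lemma. In case (A), let $\rho$ be a mollifier and let $w_k:=\chi_{G_k}*\rho$, which converges to $w:=\chi_G*\rho$ in $C^2_{loc}$. By Jensen's inequality and Taylor's formula,
$$
\lim_kP_k(G_k)\ge\liminf_k\frac12\iint|w_k(x)-w_k(y)|\,K_k(x-y)\,dx\,dy\ge\int_{\R^n}\phi(\nabla w)\,dx .
$$
The claim follows by letting $\rho$ shrink to a point, since the anisotropic total variation is lower semicontinuous.

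Now Theorem \ref{known}-(i) shows that $\gamma|Z|^\kappa=\Per_\sigma(Z)$ and that $G$ is a translate of $Z$. By the first of these facts, we may take $G_k=E_k$.
\end{proof}

The next lemma turns closeness in measure into a bound on the inner and outer radii, by a De Giorgi iteration.

\begin{lem}\label{trunc}
Let $Z$ be a convex body with $0$ in its interior, let $\Lambda>0$ and $\eta\in(0,1/2)$. There is $\delta>0$, only depending on $n,s_1,Z,\Lambda,\eta$, with the following property. If $|E\Delta Z|\le\delta$ and $P(E)<+\infty$, there is a set $E'$ such that
$$
(1-\eta)Z\subset E'\subset(1+\eta)Z\qquad\mbox{and}\qquad P(E')+\Lambda|E\Delta E'|\le P(E).
$$
\end{lem}

\begin{proof}
Let $g$ be the gauge of $Z$, and set $D_t:=E\setminus tZ$ and $a(t):=|D_t|$. We claim that $P(E\setminus D_t)+\Lambda a(t)\le P(E)$ for some $t\in[1,1+\eta]$. If not, then $a(1+\eta)>0$. Moreover, since $g$ is Lipschitz, \eqref{isop} and \eqref{split} give, for all such $t$,
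$$
c\,a(t)^{1-s/n}\le P(D_t)\le\Lambda a(t)+2L(D_t,tZ)\le\Lambda a(t)+C\int_{D_t}\frac{1-s}{(g(x)-t)^s}\,dx .
$$
Integrating over $(t',t'')\subset(1,1+\eta)$, we obtain $(t''-t')\,a(t'')^{1-s/n}\le C(1+\Lambda)\,a(t')$. Therefore, if $\delta\le1$, the numbers $a_j:=a(1+\eta-2^{-j}\eta)$ satisfy
$$
a_0\le\delta,\qquad a_{j+1}\le C_14^ja_j^{1+s_1/n},
$$
with $C_1$ depending on $n,s_1,Z,\Lambda,\eta$. For small $\delta$ this implies $a_j\to0$, a contradiction.

Let $E_1:=E\cap tZ$, with $t$ given by the claim. We repeat the argument for the complement of $E_1$, removing from it the sets $t'Z\setminus E_1$ with $t'\in[1-\eta,1]$. We find $t'$ such that $E':=E_1\cup t'Z$ satisfies $P(E')+\Lambda|E'\setminus E_1|\le P(E_1)$. Adding the two inequalities concludes the proof.
\end{proof}

\section{Upper bound on the anisotropic curvature}\label{S4}

In this section $s$ and the norm are fixed, and constants may depend on them. We let $W$ be a minimizer given by Corollary \ref{exist}, with $0$ in its interior, and we define $\ld$ as in \eqref{lambda}.

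\begin{prop}\label{upper}
We have $H_W\le\ld$ on $W$.
\end{prop}

\begin{proof}
Suppose that $H_W(x_0)>\ld'>\ld$. By Lemma \ref{basic}-(i), the set $\{H_W\le\ld'\}$ is compact and convex, and it does not contain $x_0$. Hence it is disjoint from $\{x:x\cdot e\ge x_0\cdot e\}$ for some unit vector $e$. It follows that there are caps $D=W\cap\{x\cdot e>t\}$, of arbitrarily small positive volume, on which $H_W>\ld'$. By Lemma \ref{basic}-(iii) and the minimality of $W$,
$$
\ld'|D|\le P(W)-P(W\setminus D)\le P(W)\left[1-\Big(1-\frac{|D|}{|W|}\Big)^{1-s/n}\right]=\ld|D|+O(|D|^2).
$$
This is impossible when $|D|$ is small.
\end{proof}

Let $g$ be the gauge of $W$. The following quantity measures how far a set $E$ is from being a dilation of $W$:
$$
\XX(E):=2\iint_{\{x\notin E,\ y\in E,\ g(x)<g(y)\}}K(x-y)\,dx\,dy .
$$

\begin{prop}\label{calib}
We have $H_W=\ld$ at $\HH^{n-1}$-almost every point of $\partial W$. Moreover, every measurable set $E$ with $|E|=|W|$ satisfies
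\begin{equation}\label{formula}
P(E)-P(W)=\XX(E)-\ld\int_{E\Delta W}|g^{-s}-1|\,dx .
\end{equation}
\end{prop}

\begin{proof}
Let $K^\ep:=K\chi_{\{|z|>\ep\}}$, which is integrable. For $y\ne0$ we set
$$
h^\ep(y):=\int_{\R^n}{\rm sign}(g(x)-g(y))\,K^\ep(x-y)\,dx=H^\ep_{g(y)W}(y).
$$
By Lemma \ref{basic}-(ii) and scaling, $h^\ep$ is nonnegative and increases to $g(y)^{-s}H_W(y/g(y))$ as $\ep\to0$. When we integrate $h^\ep$ over $E$, the contribution of $E\times E$ vanishes by antisymmetry. Since $1={\rm sign}(g(x)-g(y))+2\chi_{\{g(x)<g(y)\}}$ almost everywhere, we get
$$
\int_E\int_{E^c}K^\ep(x-y)\,dx\,dy=\int_Eh^\ep(y)\,dy+2\iint_{\{x\notin E,\ y\in E,\ g(x)<g(y)\}}K^\ep(x-y)\,dx\,dy .
$$
By monotone convergence,
\begin{equation}\label{pre}
P(E)=\int_Eg(y)^{-s}H_W(y/g(y))\,dy+\XX(E).
\end{equation}
Take $E=W$, for which $\XX(W)=0$. By Proposition \ref{upper},
$$
P(W)\le\ld\int_Wg^{-s}\,dy=\frac{n\ld}{n-s}\,|W|=P(W).
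$$
Hence $H_W=\ld$ almost everywhere on $\partial W$. Now \eqref{pre} gives
$$
P(E)-P(W)=\XX(E)+\ld\int_{\R^n}(\chi_E-\chi_W)(g^{-s}-1)\,dy,
$$
because $|E|=|W|$. The last integrand equals $-|g^{-s}-1|$ on $E\Delta W$, and \eqref{formula} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $W$ has two distinct outer normals $\nu_1,\nu_2$ at $p\in\partial W$. Then $\ell_W(p,\theta)=0$ on the open set of directions with $\theta\cdot\nu_1>0>\theta\cdot\nu_2$, so that $H_W(p)=+\infty$. This is excluded by Proposition \ref{upper}, and therefore $\partial W$ is of class $C^1$.

Let us show that $H_W(p)\ge\ld$ at every $p\in\partial W$. Choose orthonormal coordinates centered at $p$ in which $W$ is locally the epigraph of a convex function $w\ge0$ of $n-1$ variables, with $w(0)=0$ and $\nabla w(0)=0$. Set $q(\xi):=(\xi,w(\xi))$. Since $H_W(p)$ is finite and $w(\zeta)\le|\zeta|$ near $0$, Lemma \ref{basic}-(ii) shows that
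$$
I(\ep):=\int_{|\zeta|<\ep}\frac{w(\zeta)}{|\zeta|^{n+s}}\,d\zeta\to0\qquad\mbox{as }\ep\to0 .
$$
For $\ep$ and $|\xi|$ small, the same lemma gives
$$
H_W(q(\xi))-H^\ep_W(q(\xi))\le2\int_{|\zeta|<\ep}\frac{w(\xi+\zeta)-w(\xi)-\nabla w(\xi)\cdot\zeta}{|\zeta|^{n+s}}\,d\zeta=\mathcal Lw(\xi),
$$
where
$$
\mathcal Lf(\xi):=\int_{|\zeta|<\ep}\frac{f(\xi+\zeta)+f(\xi-\zeta)-2f(\xi)}{|\zeta|^{n+s}}\,d\zeta .
$$
Let $\rho_r$ be a standard mollifier on $\R^{n-1}$, supported in $B_r$ with $r<\ep$. Then $\mathcal L\rho_r$ is supported in $B_{2\ep}$, and $|\mathcal L\rho_r(\xi)|\le C|\xi|^{-n-s}$ with $C$ independent of $r$ and $\ep$. Since $H_W=\ld$ almost everywhere,
$$
\ld\le\int\rho_r(\xi)\,H_W^\ep(q(\xi))\,d\xi+\int w\,\mathcal L\rho_r\,d\xi\le\int\rho_r(\xi)\,H_W^\ep(q(\xi))\,d\xi+CI(2\ep).
$$
The function $H_W^\ep$ is continuous. Letting $r\to0$ and then $\ep\to0$, we obtain $\ld\le H_W(p)$, and \eqref{lambda} is proved.

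Finally, suppose that $\partial W$ contains a segment with endpoints $p_0\ne p_1$. Then $H_W$ is constant on it. Since $t\mapsto t^{-s}$ is strictly convex, \eqref{Hchord} forces $\ell_W(p_0,\theta)=\ell_W(p_1,\theta)$ for almost every $\theta$. The two points have a common supporting half-space, so $W-p_0$ and $W-p_1$ have almost everywhere the same radial function. Hence they coincide, which is impossible for a bounded set.
\end{proof}

\section{Integral estimates near the limit shape}\label{S5}

We now prove that the first term on the right-hand side of \eqref{formula} prevails over the second one, close to a limit pair.

\begin{prop}\label{local}
Consider an approximating sequence. Let $W_k$ be convex minimizers for $P_k$, with $|W_k|=|Z|$, which converge to $Z$ in the Hausdorff distance. Let $E_k$ be measurable sets with the same volume and barycenter as $W_k$, such that
$$
e^{-\eta_k}W_k\subset E_k\subset e^{\eta_k}W_k,\qquad\eta_k\to0 .
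$$
Then there is $c>0$ such that $P_k(E_k)-P_k(W_k)\ge c\,|E_k\Delta W_k|^2$ for all large $k$.
\end{prop}

The sets $E_k$ need not be graphs over $\partial W_k$, and we handle this by a one-dimensional identity. Let $\R_-:=(-\infty,0)$. For measurable $A,B\subset\R$ which differ from $\R_-$ by bounded sets, define
$$
f(A):=\int_\R(\chi_A-\chi_{\R_-})\,d\tau,\qquad d(A,B):=\big|\{(\tau,\tau'):\tau<\tau',\ \tau\notin A,\ \tau'\in B\}\big| .
$$

\begin{lem}\label{columns}
We have
\begin{gather}
d(A,B)+d(B,A)=d(A,A)+d(B,B)+\tfrac12\big(f(A)-f(B)\big)^2,\label{id1}\\
\tfrac14|A\Delta\R_-|^2\le\int_{A\Delta\R_-}|\tau|\,d\tau=d(A,A)+\tfrac12f(A)^2,\label{id2}\\
d(A,B)\ge\int_0^{+\infty}\big(f(B)-f(A)-h\big)_+\,dh .\label{id3}
\end{gather}
\end{lem}

\begin{proof}
Let $\psi:=\chi_B-\chi_A$. Expanding the characteristic functions, we find
$$
d(A,B)+d(B,A)-d(A,A)-d(B,B)=\iint_{\tau<\tau'}\psi(\tau)\psi(\tau')\,d\tau\,d\tau'=\frac12\Big(\int_\R\psi\Big)^2,
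$$
which is \eqref{id1}. The choice $B=\R_-$ gives the equality in \eqref{id2}. The inequality there holds because $|\tau|$ has integral at least $m^2/4$ on any set of measure $m$. Finally, $d(A,B)=\int_0^\infty|(B-h)\setminus A|\,dh$ and $|(B-h)\setminus A|\ge f(B)-h-f(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $g_k$, $\ld_k$ and $\XX_k$ be the objects of Section \ref{S4} associated with $W_k$. By \eqref{limZ} and minimality, $\limsup_k\ld_k\le\ld_\infty$. The convex functions $g_k$ converge to the gauge of $Z$, which is $C^1$ away from the origin. Hence their gradients converge uniformly near $\Sigma$, and $g_k|_\Sigma\to1$ in $C^1(\Sigma)$. We use the coordinates
$$
x=\Psi_k(p,\tau):=\frac{e^\tau p}{g_k(p)},\qquad p\in\Sigma,\ \tau\in\R,
$$
in which $g_k(x)=e^\tau$ and $dx=e^{n\tau}g_k(p)^{-n}\,d\mu(p)\,d\tau$. The set $A_p:=\{\tau:\Psi_k(p,\tau)\in E_k\}$ differs from $\R_-$ only inside $[-\eta_k,\eta_k]$. We put
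$$
f_k(p):=f(A_p),\qquad M_k:=\int_\Sigma\int_{A_p\Delta\R_-}|\tau|\,d\tau\,d\mu(p).
$$
Then $|f_k|\le\eta_k$, and \eqref{id2} gives
\begin{equation}\label{L1}
|E_k\Delta W_k|\le C\int_\Sigma|A_p\Delta\R_-|\,d\mu\le C\sqrt{M_k}.
\end{equation}
If the statement is false, then along a subsequence $M_k>0$ and $P_k(E_k)-P_k(W_k)\le o(M_k)$. By \eqref{formula}, this means that
\begin{equation}\label{contra}
\XX_k(E_k)\le(\sigma\ld_\infty+o(1))\,M_k .
\end{equation}
We will derive a contradiction by passing to the limit in $v_k:=f_k/\sqrt{2M_k}$.

\medskip
{\em Step 1: compactness.} We claim that, for all small $r>0$ and all $k$ with $\eta_k\le r$,
\begin{equation}\label{near}
\iint_{|p-p'|<r}d(A_p,A_{p'})\,d\mu(p)\,d\mu(p')\le Cr^{n+s_k}\XX_k(E_k).
\end{equation}
It suffices to prove this in each chart of a finite atlas of $\Sigma$ made of bi-Lipschitz maps $\xi\mapsto p(\xi)$ defined on balls $U\subset\R^{n-1}$. Let $F:=\{(\xi,\tau)\in U\times\R:\tau\in A_{p(\xi)}\}$. For $z$ in the half-space $\Gamma:=\{z_n>0\}$, set
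$$
\omega(z):=\big|\{y\in(U\times\R)\setminus F:\ y+z\in F\}\big| .
$$
Since $U$ is convex, looking at the midpoint of $y$ and $y+2z$ we see that $\omega(2z)\le2\omega(z)$. The points $y$ and $y+z$ counted by $\omega$ lie in $\{|\tau|\le\eta_k\}$. There the maps $\Psi_k$ are equi-Lipschitz, with Jacobians bounded from below. Hence
$$
(1-s_k)\int_\Gamma\frac{\omega(z)}{|z|^{n+s_k}}\,dz\le C\XX_k(E_k).
$$
The part of the integral in \eqref{near} coming from this chart is at most $C\int_{\Gamma\cap B_{Cr}}\omega$. So the claim follows from Lemma \ref{doubling}.

Combining \eqref{near} with \eqref{id1} and \eqref{contra}, we obtain
$$
\int_\Sigma d(A_p,A_p)\,d\mu\le Cr^{1+s_k}M_k,\qquad\iint_{|p-p'|<r}(v_k(p)-v_k(p'))^2\,d\mu\,d\mu\le Cr^{n+s_k}.
$$
Since $r$ is arbitrary, the first estimate and \eqref{id2} give $\int_\Sigma v_k^2\,d\mu\to1$. The second one shows that, for large $k$, the function $v_k$ is within $C\sqrt r$ in $L^2$ of its averages on $\Sigma\cap B_r(p)$. Averaging is a compact operator, so a subsequence of $v_k$ converges in $L^2(\Sigma)$ to a function $v$ with $\int_\Sigma v^2d\mu=1$.

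Let $\psi$ be one of the functions $1,x_1,\dots,x_n$. By assumption $\int(\chi_{E_k}-\chi_{W_k})\psi\,dx=0$. On $\{|\tau|\le\eta_k\}$, the function $\psi(\Psi_k)e^{n\tau}g_k(p)^{-n}$ converges uniformly to $\psi(p)$. By \eqref{L1} we get $\int_\Sigma f_k\psi\,d\mu=o(\sqrt{M_k})$, that is,
$$
\int_\Sigma v\,d\mu=0\qquad\mbox{and}\qquad\int_\Sigma v(p)\,p\,d\mu(p)=0 .
$$
If $v=b\cdot\nu/u$, the last integral equals $|Z|\,b$, which would force $v=0$. Thus Theorem \ref{known}-(ii) yields $\DD(v)>\sigma\ld_\infty$. This contradicts \eqref{contra}, once we show that
\begin{equation}\label{liminf}
\liminf_k\frac{\XX_k(E_k)}{M_k}\ge\DD(v).
\end{equation}

\medskip
{\em Step 2: proof of \eqref{liminf} in case {\rm (B)}.} Fix $r>0$. For $|p-p'|>r$ and $|\tau|,|\tau'|\le\eta_k$, the kernel $K_k(\Psi_k(p,\tau)-\Psi_k(p',\tau'))$ converges uniformly to $(1-\sigma)|p-p'|^{-n-\sigma}$. Therefore
$$
\XX_k(E_k)\ge(1-o(1))(1-\sigma)\iint_{|p-p'|>r}\frac{d(A_p,A_{p'})+d(A_{p'},A_p)}{|p-p'|^{n+\sigma}}\,d\mu\,d\mu .
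$$
By \eqref{id1}, the numerator is at least $M_k(v_k(p)-v_k(p'))^2$. We let $k\to\infty$ and then $r\to0$.

\medskip
{\em Step 3: proof of \eqref{liminf} in case {\rm (A)}.} Fix a small $\ep>0$. Given $p_0\in\Sigma$, we parametrize a small patch of $\Sigma$ around $p_0$ as a graph $p(\xi)$ over a ball $U$ of the tangent space $\nu(p_0)^\perp$, and we regard $f_k,v_k,v$ as functions of $\xi$. We take $U$ so small that $|Dp-{\rm Id}|\le\ep$, and that $u$ and $D^2\phi(\nu)$ differ from their values at $p_0$ by at most $\ep$.

Let $k$ be large, and consider $x=\Psi_k(p(\xi),\tau)$ and $x'=\Psi_k(p(\xi'),\tau')$, where $|\tau|,|\tau'|\le\eta_k$ and $0<\tau'-\tau<\ep|\xi'-\xi|$. Then $|x'-x-(\xi'-\xi)|\le C\ep|\xi'-\xi|$, and so
$$
K_k(x'-x)\ge(1-C\ep)\,N_k(\xi'-\xi),\qquad N_k(\zeta):=(1-s_k)\|\zeta\|^{-n-s_k},
$$
where $\|\cdot\|$ is the limit norm. Let $\Theta_a(t):=\int_0^a(t-h)_+\,dh$. We use the proof of \eqref{id3}, restricted to $h=\tau'-\tau<\ep|\xi'-\xi|$. It shows that the pairs of points lying over the patch contribute to $\XX_k(E_k)$ at least $(1-C\ep)\,u(p_0)^2J_{k,U}(f_k)$, where
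$$
J_{k,U}(w):=2\iint_{U\times U}N_k(\xi'-\xi)\,\Theta_{\ep|\xi'-\xi|}\big(w(\xi')-w(\xi)\big)\,d\xi\,d\xi' .
$$

Let $U'$ be a smaller concentric ball, and let $\rho$ be a mollifier with $U'+{\rm supp}\,\rho\subset U$. Since $\Theta_a$ is convex and nonnegative, Jensen's inequality gives $J_{k,U}(f_k)\ge J_{k,U'}(f_k*\rho)$. As $|f_k|\le\eta_k$, we have $|\nabla(f_k*\rho)|\le\ep$ on $U'$ for large $k$. Moreover $\Theta_a(t)=t_+^2/2$ for $t\le a$. Hence
$$
\frac{J_{k,U}(f_k)}{M_k}\ge2\iint_{U'\times U'}N_k(\xi'-\xi)\big(v_k*\rho(\xi')-v_k*\rho(\xi)\big)_+^2\,d\xi\,d\xi' .
$$
Now $v_k*\rho\to v*\rho$ in $C^2(\overline{U'})$ and $s_k\to1$. By Taylor's formula, polar coordinates in $\xi'-\xi$ and \eqref{hess}, the right-hand side converges to
$$
\int_{U'}D^2\phi(\nu(p_0))\big[\nabla(v*\rho),\nabla(v*\rho)\big]\,d\xi .
$$
We let $\rho$ shrink to a point and $U'$ increase to $U$. In view of \eqref{contra}, we find that $v\in H^1(U)$. Furthermore, the lower limit of the contribution of the patch to $\XX_k(E_k)/M_k$ is at least $1-C\ep$ times its contribution to $\DD(v)$.

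Since $p_0$ is arbitrary, $v\in H^1(\Sigma)$. By Vitali's covering theorem, finitely many disjoint patches cover $\Sigma$ up to a set of arbitrarily small measure. Summing over them and letting $\ep\to0$, we obtain \eqref{liminf}.
\end{proof}

\section{Optimality among all sets}\label{S6}

We can now combine the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{wulff}]
Inequality \eqref{quant} is invariant under dilations and linear changes of variables. Suppose that it fails with $\ep_0=c_0=1/k$ for every $k$. After linear changes of variables and passing to a subsequence, the orders and the norms form an approximating sequence. We then have convex minimizers $W_k$ and sets $E_k$, all of volume $|Z|$. By \eqref{limZ}, $P_k(W_k)\le P_k(Z)\le C$, and so
\begin{equation}\label{last}
P_k(E_k)-P_k(W_k)<o(1)\,\alpha_k^2,\qquad\alpha_k:=\inf_{x\in\R^n}|E_k\Delta(x+W_k)| .
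\end{equation}
Lemma \ref{compact} applies to both sequences. After translations and along a subsequence, $|E_k\Delta Z|\to0$ and $|W_k\Delta Z|\to0$. Since the $W_k$ are convex, they also converge to $Z$ in the Hausdorff distance.

Let $\Lambda>0$ be a constant to be chosen. Lemma \ref{trunc} provides numbers $\eta_k\to0$ and sets $E_k'$ such that, for large $k$,
$$
(1-\eta_k)Z\subset E_k'\subset(1+\eta_k)Z,\qquad P_k(E_k')+\Lambda\beta_k\le P_k(E_k),
$$
where $\beta_k:=|E_k\Delta E_k'|\to0$. Choose $t_k>0$ and $x_k\in\R^n$ so that $E_k'':=t_kE_k'+x_k$ has the same volume and barycenter as $W_k$. Then $|t_k-1|\le C\beta_k$ and $x_k\to0$. By scaling, $P_k(E_k'')\le P_k(E_k')+C_0\beta_k$ for large $k$, with $C_0$ independent of $\Lambda$. We take $\Lambda:=C_0+1$.

The sets $E_k''$ satisfy the assumptions of Proposition \ref{local}, with a possibly different sequence $\eta_k\to0$. Therefore, for large $k$,
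$$
P_k(E_k)-P_k(W_k)\ge\beta_k+c\,|E_k''\Delta W_k|^2 .
$$
On the other hand, $W_k$ and $t_k^{-1}W_k$ are nested, so that $|W_k\Delta t_k^{-1}W_k|\le C\beta_k$. Comparing $E_k$ successively with $E_k'$, with $t_k^{-1}(W_k-x_k)$ and with $W_k-t_k^{-1}x_k$, we get
$$
\alpha_k\le C\beta_k+t_k^{-n}|E_k''\Delta W_k| .
$$
Hence $P_k(E_k)-P_k(W_k)\ge c\,\alpha_k^2$ for large $k$. This contradicts \eqref{last} and proves \eqref{quant}.

It follows that $W$ is an isoperimetric set, and that any other one of the same volume is a translate of $W$ up to a null set. This applies in particular to $-W$, so $W$ is centrally symmetric. Its strict convexity is part of Theorem \ref{main}.
\end{proof}

\end{document}
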